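# SYNCHRONY AND NONUNIQUENESS IN A SPATIAL EPIDEMIC MODEL

Claude

*Autonomous unpublished manuscript*

Durrett and Remenik introduced a particle system for the gypsy moth in which growth alternates with epidemics that destroy giant clusters. They conjectured that on the infinite lattice with finite dispersal range, far apart regions fall out of phase and the nontrivial stationary distribution is unique. We show that both statements can fail on $\mathbb Z^2$. For dispersal in a box and a suitable offspring distribution, epidemics occur exactly every $k$ generations, forever, and the whole plane oscillates in phase. After a small fraction of the sites is deleted from the box, there are two mutually singular nontrivial stationary distributions. Synchrony also occurs with Poisson offspring on the triangular lattice.

*Key words and phrases.* Epidemic model, interacting particle system, periodic behavior, near-critical percolation, block construction.

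## 1. Introduction

A gypsy moth outbreak ends when a virus runs through a population that has become too dense. Durrett and Remenik (2009) turned this observation into a particle system. They proved that when offspring travel far, the density follows a one-dimensional map, which can be chaotic. For the infinite lattice with a fixed dispersal range they conjectured that the oscillations of distant regions lose their common phase, leaving a unique nontrivial stationary distribution. The purpose of this paper is to give counterexamples.

Let $\Lambda_r=[-r,r]^2\cap\mathbb Z^2$, and fix a finite set $\mathcal N\subset\mathbb Z^2$ containing the neighbors of $0$. The basic example is the *box* $\Lambda_L\setminus\{0\}$. The state $\eta_n\in\{0,1\}^{\mathbb Z^2}$ is obtained from $\eta_{n-1}$ in two steps.

*Growth.* The occupied sites have independent and identically distributed numbers of offspring, with mean $\beta$, and then die. Each offspring of $x$ moves to a uniformly chosen site of $x+\mathcal N$. We write $\zeta_n$ for the set of sites that receive at least one.

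*Epidemic.* The infinite nearest neighbor clusters of $\zeta_n$ are removed, and what remains is $\eta_n$. If there is such a cluster, we say that an epidemic occurs at time $n$.

This epidemic rule is the infinite volume form of the regime studied by Durrett and Remenik, in which the infection probability per site tends to $0$.

Write $K\phi(x)=|\mathcal N|^{-1}\sum_{y\in\mathcal N}\phi(x+y)$, so that $K\eta_n(x)$ is the local density at $x$. We say that the process has a *$k$-cycle* if the following hold when $\eta_0$ is a product measure with density $p$, for all $p$ in some open interval.

- (a) Almost surely, the epidemic times are exactly $k,2k,3k,\ldots$.
- (b) There is a level $u$ such that $\mathbb P(K\eta_{mk}(x)<u<K\eta_{mk-1}(x))\ge 0.99$ for all $m\ge1$ and $x\in\mathbb Z^2$.
- (c) Every limit point of the Cesàro averages of the laws of $\eta_n$ is a stationary distribution, under which the epidemic times almost surely form one residue class modulo $k$.

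By (b), sites at any distance from each other stay in phase for all time, and $\eta_n$ does not converge in law. The distributions in (c) are translation invariant and give no mass to the empty configuration. For different values of $k$ they are mutually singular.

### 1.1. *Synchronized epidemics*

To see where cycles might come from, consider Poisson offspring and a large box. Growth takes a density $p$ to $1-e^{-\beta p}$. Let $p_c$ be the site percolation threshold, and suppose that $\beta$ is slightly larger than $\beta_c=p_c^{-1}\log(1/(1-p_c))$. Then the growth map has a fixed point $p_c+\delta$, where its slope is some $\lambda<1$. If an epidemic at density $p_c+w\delta$ kills a fraction $F(w)$ of the sites, then $k$ generations later the density should be $p_c+w'\delta$, where

$$w'=1-\lambda^kF(w)/\delta.\tag{1.1}$$

In the plane $F(w)$ is much larger than $\delta$, so recovery takes a long time. If $F$ is also nearly constant, then (1.1) has a stable fixed point.

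We can make $F$ flat by allowing very rare large broods. These create isolated dense patches. The patches cannot start an epidemic, but they supply most of its victims.

**Theorem 1.** *For every sufficiently large $k$, and all $L\ge L_0(k)$, there is a mixed Poisson offspring distribution for which the process on $\mathbb Z^2$ with $\mathcal N=\Lambda_L\setminus\{0\}$ has a $k$-cycle. Its mean tends to $\beta_c$ as $k\to\infty$.*

### 1.2. *Two stationary distributions*

Suppose now that $F$ has two nearly equal plateaus. An early epidemic is then slightly milder, which allows the next one to come early too. A late epidemic is slightly more severe and delays its successor. So (1.1) can support two different periods. To produce the second plateau, we make part of each dense patch consist of small islands, which only the late epidemics reach reliably.

**Theorem 2.** *For every sufficiently large $k$ there are a finite set $\mathcal N$ and a mixed Poisson offspring distribution for which the process on $\mathbb Z^2$ has both a $k$-cycle and a $(k+1)$-cycle. In particular, it has two mutually singular, translation invariant, nontrivial stationary distributions. The set $\mathcal N$ has all the symmetries of the square, and is obtained from a box by deleting less than one percent of its sites.*

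### 1.3. *Poisson offspring*

Large broods are not needed when enough is known about the percolation probability $\theta$. The condition we use is

$$\lim_{\delta\downarrow0}\frac{\theta(p_c+w\delta)}{\theta(p_c+\delta)}=w^{5/36}\qquad\text{for all }w>0.\tag{1.2}$$

It holds on the triangular lattice, which we view as $\mathbb Z^2$ with the northeast diagonal of each face added (see Section 5). It is conjectured to hold on $\mathbb Z^2$.

**Theorem 3.** *Take Poisson offspring and $\mathcal N=\Lambda_L\setminus\{0\}$, and let the epidemic spread on the triangular lattice. For every sufficiently large $k$ there is an open interval of values of $\beta$ for which the process has a $k$-cycle whenever $L\ge L_0(\beta)$. The same is true on $\mathbb Z^2$ if (1.2) holds there.*

Under (1.2), the proof gives an interval that an iterate of the mean-field map sends monotonically into itself. This is incompatible with the expansion estimate (4.1) of Durrett and Remenik (2009). Their argument treats the recovery time as bounded when $\beta\downarrow\beta_c$, whereas it diverges. We do not use that estimate.

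Our theorems do not cover a fixed positive infection probability or dimensions $d\ge3$. They also leave open whether uniqueness holds when $\mathcal N$ is exactly a box.

Later work on this model by Fredes, Linker and Remenik (2022) concerns mean-field growth. For a related model without epidemics, Birkner et al. (2024) use nested intervals and a block construction to prove uniqueness when the mean-field map has an attracting fixed point. Our scheme is similar, but must handle a nonlocal rule. Bennett et al. (1990) argued that in isotropic systems with local rules, periods longer than two are destroyed by growing droplets of another phase. That argument does not apply here, because a finite droplet cannot have an epidemic of its own. Slow recovery after the removal of an infinite planar cluster is also the theme of Kiss, Manolescu and Sidoravicius (2015). Stable orbits of long period are familiar for maps with a root singularity; see Nordmark (1991).

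Section 2 states a criterion for a $k$-cycle in terms of $F$. Sections 3, 4 and 5 verify it in the three cases. Section 6 proves the criterion, and uses only Lemma 3.1 from those sections.

## 2. A criterion for cycles

Throughout, $c$ and $C$ are positive constants that may change from line to line, and distances are in the maximum norm. Let $P_z$ be site percolation with parameter $p_c+z$ on either of our two lattices. Let $\vartheta(z)=\theta(p_c+z)$, and let $\xi(z)$ be Kesten's characteristic length. Recall that $p_c\ge1/2$, that $\vartheta$ is continuous, and that subcritical cluster diameters have exponential tails.

**Proposition 2.1** [Kesten (1987), Kesten and Zhang (1987); see also Nolin (2008)]. *For $0<z'\le z$ sufficiently small,*

$$c\Big(\frac z{z'}\Big)^{1/2}\le\frac{\xi(z')}{\xi(z)}\le C\Big(\frac z{z'}\Big)^{C},\qquad c\Big(\frac{z'}z\Big)^{C}\le\frac{\vartheta(z')}{\vartheta(z)}\le C\Big(\frac{z'}z\Big)^{c},\qquad \vartheta(z)\ge z^{1-c},\tag{2.1}$$

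$$P_z(\text{a given }2n\times n\text{ rectangle has no long crossing})+P_z(\Lambda_n\nleftrightarrow\infty)\le Ce^{-cn/\xi(z)},\tag{2.2}$$

$$P_z(0\leftrightarrow\partial\Lambda_n)\le(1+Ce^{-cn/\xi(z)})\,\vartheta(z)\qquad\text{for }n\ge\xi(z).\tag{2.3}$$

*There is also a constant $c_0\in(0,1/4)$ such that*

$$P_z(\Lambda_{\xi(z)/2}\setminus\Lambda_{c_0\xi(z)}\text{ is crossed from inside to outside})\le1/3.\tag{2.4}$$

The ratio bounds in (2.1) come from Kesten's relations $z\xi^2\pi_4(\xi)\asymp1$ and $\vartheta\asymp\pi_1(\xi)$, together with the usual polynomial bounds on ratios of the critical arm probabilities $\pi_1,\pi_4$. The bound (2.4) is a Russo–Seymour–Welsh estimate.

We now choose the parameters. For small $\delta>0$ put $p^*=p_c+\delta$. Define $\beta_0$ so that $f(u)=1-e^{-\beta_0u}$ fixes $p^*$, and let $\lambda=f'(p^*)=\beta_0(1-p^*)$. Since $p^*>1/2$, we have $\beta_0>2\log2$ and $c<\lambda<\log2<0.7$. Let

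$$\ell=\log(1/\delta),\qquad H=e^{(\log\ell)^2},\qquad h=H\delta,\qquad J=\lceil(\log\ell)^3\rceil.$$

In the list $J,\ell,H,e^J,1/\delta$, each term is eventually larger than any fixed power of the preceding one.

The intensity of large broods is a number $\rho\in\{0\}\cup[\ell^{-1/6},\ell^{-1/10}]$. We assume that $\mathcal N$ has the symmetries of the square and that

$$\Lambda_L\setminus\Lambda_{L/10}\subset\mathcal N\subset\Lambda_L.$$

The range $L$ is always taken sufficiently large in terms of $\delta$. The notation $o(\cdot)$ refers to $\delta\to0$, uniformly in such $L$, in $\mathcal N$ and in $\rho$.

For $n\in\mathbb Z$ and $x\in\mathbb Z^2$ take independent variables $U_n(x)$ and $Y_n(x)$, with $U_n(x)$ uniform on $[0,1]$. With probability $\rho/|\mathcal N|$ the pair $(x,n)$ is a *mark*, and then $Y_n(x)$ is uniform on $[0,h]$. Otherwise $Y_n(x)=0$. A site $x$ occupied at time $n-1$ has a Poisson number of offspring with mean $\beta_0+|\mathcal N|Y_n(x)$. Thus $\beta=\beta_0+\rho h/2$, and $\rho=0$ is the Poisson case. By Poisson splitting we may construct the process by

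$$\zeta_n(x)=\mathbf 1\{U_n(x)\le v_n(x)\},\qquad v_n=1-\exp(-\beta_0K\eta_{n-1}-S_n'),\qquad S'_n=|\mathcal N|\,K(Y_n\eta_{n-1}).$$

At time $0$ we set $v_0=p$ and $\eta_0=\zeta_0$. The effect of recent large broods on $v_n$ will be approximated by

$$Z_n=(1-p^*)\sum_{j=0}^J\lambda^jK^jS_{n-j},\qquad S_n=|\mathcal N|\,K(Y_n\mathbf 1\{U_{n-1}\le p_c\}).$$

Let $R=\lfloor\sqrt L\rfloor$. For a function $z$ on $\mathbb Z^2$, let $q_y(z)$ be the probability that $y$ is connected to $y+\partial\Lambda_R$ when each site $x$ is independently open with probability $p_c+z(x)$. This is increasing in $z$. For constant $z$, Dini's theorem lets us assume that

$$\vartheta(z)\le q_y(z)\le\vartheta(z)+\delta^2.\tag{2.5}$$

For $w\in[0,2]$ and a positive integer $k$, define

$$F(w)=\mathbb E\,q_0\big(w\delta+\min(Z_0,hJ)\big),\qquad \Delta=\delta\lambda^{-k},\qquad \Theta(w)=F(w)/\Delta.$$

The map (1.1) is now $w\mapsto1-\Theta(w)$.

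**Proposition 2.2.** *Fix $0<2s\le a\le a'<b\le1$ and $0<g\le1/20$. Let $\delta$ be sufficiently small and $L\ge L_0(\delta)$. If*

$$a+s\le1-g^2\Theta(b+s)-(1-g^2)\Theta(1+s),\tag{H1}$$

$$b-s\ge1-(1-10g)\Theta(a-s),\tag{H2}$$

$$a'+s\le1-\Theta(b+s)\quad\text{and}\quad\Theta(a'-s)\ge\lambda+s,\tag{H3}$$

*then the process has a $k$-cycle.*

Conditions (H1) and (H2) make a large region where $w\in[a,b]$ invade its surroundings. Condition (H3) prevents early epidemics.

## 3. Proof of Theorem 1

In this section and the next, $\rho>0$, and a quantity is *negligible* if it is $o(\rho\vartheta(h))$. Let $V$ be uniform on $[0,(1-p^*)h]$, let $\varphi_j=K^j\mathbf 1_{\mathcal N}\le1$, and put

$$T_{j,y}(w)=\mathbb E\,q_y(w\delta+V\lambda^j\varphi_j),\qquad 0\le j\le J,\quad y\in\Lambda_{(J+2)L}.$$

By (2.1) and (2.5), each of these is at most $C\vartheta(h)$.

**Lemma 3.1.** *There is a number $\mu=(1+o(1))p_c\rho/|\mathcal N|$, continuous in $\rho$, such that uniformly in $w\in[0,2]$,*

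$$F(w)=\mu\sum_{j,y}T_{j,y}(w)+o(\rho\vartheta(h)).\tag{3.1}$$

*Moreover $F(w)\asymp\rho\vartheta(h)$, and the terms with $j=0$ and $y\notin\Lambda_{L/10}$ contribute at least $c\rho\vartheta(h)$.*

*Proof.* On $\Lambda_R$, the field $Z_0$ involves only the marks $(x,-j)$ with $0\le j\le J$, $x\in\Lambda_{(J+2)L}$ and $U_{-j-1}(x)\le p_c$. Their number is binomial with mean at most $C\rho J^3=o(1)$. Let $\mu$ be the probability that a specified one is present and all the others are absent. The event that there is exactly one gives the sum in (3.1).

The event that there is none contributes at most $\vartheta(2\delta)+\delta^2\le CH^{-c}\vartheta(h)$. The event that there are at least two contributes at most $C\rho^2J^6\vartheta(2hJ)\le\rho^2J^C\vartheta(h)$. Both are negligible.

If $y\notin\Lambda_{(j+2)L}$, then $T_{j,y}\le CH^{-c}\vartheta(h)$. For the other $y$ we have $T_{j,y}\le C(\lambda^{cj}+H^{-c})\vartheta(h)$. Since $\sum_j(j+2)^2\lambda^{cj}<\infty$, the upper bound follows. If $y+\Lambda_R\subset\Lambda_L\setminus\Lambda_{L/10}$, then $T_{0,y}\ge\mathbb E\vartheta(V)\ge c\vartheta(h)$. This gives the lower bound. □

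**Lemma 3.2.** *If $j\ge1$, or if $j=0$ and $\mathbf 1_{\mathcal N}$ is constant on $y+\Lambda_R$, then*

$$T_{j,y}(2)-T_{j,y}(0)\le CH^{-c}\vartheta(h).$$

*Proof.* We first show that

$$\max_{y+\Lambda_R}\varphi_j\le2\min_{y+\Lambda_R}\varphi_j+CR/L.\tag{3.2}$$

This is clear for $j=0$. Let $\psi=|\mathcal N|^{-1}\mathbf 1_{\Lambda_L}*\mathbf 1_{\Lambda_L}$. Then

$$0\le\psi-\varphi_1\le2|\mathcal N|^{-1}\mathbf 1_{\Lambda_L}*\mathbf 1_{\Lambda_{L/10}}.$$

The right side is at most $0.1L^2/|\mathcal N|$ and vanishes outside $\Lambda_{1.1L}$. On that square $\psi\ge0.8L^2/|\mathcal N|$. Hence $\frac12K^{j-1}\psi\le\varphi_j\le K^{j-1}\psi$ for $j\ge1$. Since $K^{j-1}\psi$ has Lipschitz constant $C/L$, (3.2) follows.

Suppose that the minimum of $\lambda^j\varphi_j$ on $y+\Lambda_R$ is at most $H^{-1/2}$. Then (3.2) gives $T_{j,y}(2)\le\vartheta(4hH^{-1/2})+\delta^2$, and we conclude by (2.1). Otherwise, on $y+\Lambda_R$,

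$$2\delta+V\lambda^j\varphi_j\le(V+2hH^{-1/2})\lambda^j\varphi_j.$$

The laws of $V$ and $V+2hH^{-1/2}$ differ by at most $CH^{-1/2}$ in total variation, and the values of $q_y$ involved are at most $C\vartheta(h)$. □

The total weight of the sum in (3.1) is at most $C\rho J^3$. So the terms covered by Lemma 3.2 change by a negligible total amount as $w$ runs over $[0,2]$. Also, any $O(LR)$ terms contribute a negligible amount.

*Proof of Theorem 1.* For the box, Lemma 3.2 covers all but $O(LR)$ terms. Hence $F(2)/F(0)=1+o(1)$.

For fixed $k$, the quantity $\lambda^k\ell^{-1/8}\vartheta(h)/\delta$ is continuous in $\delta$, and it tends to infinity as $\delta\to0$ by (2.1). For fixed $\delta$ it tends to $0$ as $k\to\infty$. So for all large $k$ we can choose $\delta=\delta_k\to0$ with

$$\Delta=\ell^{-1/8}\vartheta(h).\tag{3.3}$$

Then $\Theta(1)\asymp\rho\ell^{1/8}$, and $\Theta(1)$ is continuous in $\rho$. Choose $\rho\in[\ell^{-1/6},\ell^{-1/10}]$ so that $\Theta(1)=0.8$. Now $\Theta=0.8+o(1)$ on $[0,2]$, and (H1)–(H3) hold with $a=a'=0.1$, $b=0.5$ and $g=s=0.01$. □

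## 4. Proof of Theorem 2

Let $b$ and $\varepsilon$ be small constants, to be chosen in that order. Put $g=b/40$ and $\varepsilon_1=g^2/8$. Let $M=\xi(2b\delta)$, $m=\lfloor c_0M\rfloor$ and

$$\mathcal N=\Big[(\Lambda_L\setminus\Lambda_{\varepsilon L})\cup\big(\Lambda_{\varepsilon L}\cap(M\mathbb Z^2+\Lambda_m)\big)\Big]\setminus\{0\}.$$

We call the translates of $\Lambda_m$ appearing here *islands*. By (2.1), $m\ge cb^{-1/2}\xi(\delta/5)$. By (2.2) we can therefore fix $b$ so small that, for all small $\delta$,

$$P_{\delta/5}(\Lambda_{m/2}\nleftrightarrow\infty)\le Ce^{-cb^{-1/2}}\le\varepsilon_1.\tag{4.1}$$

Let $F_0$ be the contribution to (3.1), at $w=0$, of all terms except those with $j=0$ and $y\in\Lambda_{\varepsilon L}$. Let

$$F_1=\mu\,|\mathcal N\cap\Lambda_{\varepsilon L}|\;\mathbb E\vartheta(V).$$

Then $F_0\asymp\rho\vartheta(h)$ and $F_1\asymp\varepsilon^2\rho\vartheta(h)$, with constants independent of $b$ and $\varepsilon$.

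**Lemma 4.1.** *Up to negligible errors,*

$$F(0)\ge F_0,\qquad F(2b)\le F_0+\tfrac13F_1,\qquad F(1/5)\ge F_0+(1-\varepsilon_1)F_1,\qquad F(2)\le F_0+F_1.$$

*Proof.* By Lemma 3.2, the terms defining $F_0$ contribute $F_0$ plus a negligible amount for every $w\in[0,2]$. It remains to consider $T_{0,y}$ for $y\in\Lambda_{\varepsilon L}$. Discarding $O(LR)$ terms, we may assume that $y+\Lambda_R\subset\Lambda_{\varepsilon L}\setminus\{0\}$. Since $L$ is large, $R>M$.

Let $r=\xi(\delta H^{1/2})$. By (2.1), $H^{-C}\le r/m=o(1)$. If $y+\Lambda_r$ meets no island, then (2.3) gives $T_{0,y}\le C\vartheta(\delta H^{1/2})$, and these terms are negligible. The sites $y$ for which $y+\Lambda_r$ meets an island without being contained in it number $o(L^2)$, so their terms are negligible too.

There remain $(1+o(1))|\mathcal N\cap\Lambda_{\varepsilon L}|$ sites $y$ for which $y+\Lambda_r$ lies in an island $x+\Lambda_m$. We may assume $V\ge\delta H^{3/4}$, since the opposite event has probability $o(1)$. Then $\xi(V)$ and $\xi(V+2\delta)$ are at most $CH^{-1/8}r$. We claim that

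$$
\begin{aligned}
q_y(2\delta+V\mathbf 1_{\mathcal N})&\le(1+o(1))\,\vartheta(V+2\delta),\\
q_y(2b\delta+V\mathbf 1_{\mathcal N})&\le(1/3+o(1))\,\vartheta(V+2\delta),\\
q_y(\delta/5+V\mathbf 1_{\mathcal N})&\ge(1-\varepsilon_1-o(1))\,\vartheta(V).
\end{aligned}
$$

The first bound is (2.5). For the second, a path from $y$ to distance $R$ must reach $y+\partial\Lambda_r$ and must cross $x+(\Lambda_{M/2}\setminus\Lambda_m)$. These events are independent, and the annulus meets no island. So (2.3) and (2.4) apply.

For the third bound, consider the following three increasing events:

- $y$ is connected to $y+\partial\Lambda_r$;
- $x+\Lambda_{m/2}$ is connected to infinity;
- in a square grid of mesh $\lfloor r/10\rfloor$, every rectangle in the island made of two adjacent cells has a long crossing.

The first has probability at least $\vartheta(V)$, and the second at least $1-\varepsilon_1$ by (4.1). The last has probability at least $1-H^Ce^{-cH^{1/8}}$ by (2.2). On the last event, a single cluster contains a circuit around $y$ inside $y+\Lambda_r$ and a circuit around $x+\Lambda_{m/2}$. So on the intersection $y$ is connected to infinity, and the Harris inequality proves the claim.

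Finally, shifting $V$ as in Lemma 3.2 gives $\mathbb E\vartheta(V+2\delta)=(1+o(1))\mathbb E\vartheta(V)$. Taking expectations and summing over $y$ completes the proof. □

*Proof of Theorem 2.* Choose $\delta$ by (3.3). As in Section 3, we can then choose $\rho$ so that

$$F_0+(1-2\varepsilon_1)F_1=\Delta.$$

Put $\omega=F_1/\Delta$. Then $c_1\varepsilon^2\le\omega\le C_1\varepsilon^2$ for absolute constants $c_1,C_1$. Fix $\varepsilon\le1/20$ with $C_1\varepsilon^2\le\min(b/2,1/10)$. By Lemma 4.1, up to errors $o(1)$,

$$\Theta(0)\ge1-\omega,\qquad\Theta(2b)\le1-\omega/2,\qquad\Theta(1/5)\ge1+\varepsilon_1\omega,\qquad\Theta(2)\le1+2\varepsilon_1\omega.\tag{4.2}$$

For period $k$, use the above $b$ and $g$, take $a=a'=\varepsilon_1c_1\varepsilon^2$, and let $s$ be a sufficiently small constant. Up to $o(1)$, the right side of (H1) is at least

$$g^2\omega/2-2\varepsilon_1\omega=2\varepsilon_1\omega\ge2a,$$

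and the right side of (H2) is at most $10g+\omega\le3b/4$. Condition (H3) follows from $\omega/2\ge2a$ and $1-\omega\ge0.9$. So there is a $k$-cycle.

For period $k+1$, the function $\Theta$ is replaced by $\lambda\Theta$. Apply Proposition 2.2 with $a=a'=1/4$, $b=1$, $g=0.01$ and $s$ sufficiently small. Condition (H1) holds because $\lambda\Theta(2)\le0.71$, and this also gives the first half of (H3). Condition (H2) holds because $\lambda\Theta(1/5)\ge c$. Finally, (4.2) gives

$$\lambda\Theta(1/5)\ge\lambda+\lambda\varepsilon_1c_1\varepsilon^2-o(1),$$

which gives the second half of (H3). So the same process has a $(k+1)$-cycle. □

## 5. Proof of Theorem 3

We first recall why (1.2) holds on the triangular lattice. The arm probabilities $\pi_1$ and $\pi_4$ are regularly varying with indices $-5/48$ and $-5/4$ [Garban, Pete and Schramm (2013), Proposition 4.9]. By Garban, Pete and Schramm (2018), the crossing probability of a $2n\times n$ rectangle at density $p_c+t/(n^2\pi_4(n))$ converges to a function of $t$. This function is strictly increasing, by Russo's formula and Kesten's estimates. Hence $z\xi(z)^2\pi_4(\xi(z))$ has a positive limit as $z\downarrow0$, and $\xi$ is regularly varying with index $-4/3$. Finally, $\vartheta(z)/\pi_1(\xi(z))$ has a positive limit [van den Berg, Kiss and Nolin (2018), Section 2]. This gives (1.2).

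Now assume (1.2) and take $\rho=0$, so that $\beta=\beta_0(\delta)$. By the argument leading to (3.3), for each large $k$ there is an open interval of small $\delta$ on which

$$A=\lambda^k\vartheta(\delta)/\delta\in(0.849,0.851).$$

By (2.5) and (1.2), $\Theta(w)=Aw^{5/36}+o(1)$. Thus, for large $k$,

$$\Theta(0.139)\ge0.645,\qquad\Theta(0.249)\ge0.699,\qquad\Theta(0.361)\le0.740,\qquad\Theta(1.001)\le0.852.$$

Since $\lambda<\log2<0.694$, conditions (H1)–(H3) hold with $a=0.14$, $a'=0.25$, $b=0.36$, $s=10^{-3}$ and $g=10^{-4}$. □

## 6. Proof of Proposition 2.2

We will work with the *scheduled process*, in which infinite clusters are removed only at times $k,2k,\ldots$. We will show that it has no infinite cluster at any other time, so that it coincides with the true process.

The proof is a block construction. Comparison with oriented percolation is not enough, because a good region surrounded by bad ones may miss an epidemic. The following lemma takes its place. Its proof adapts the contour method of Toom (1980) and Berman and Simon (1988). Two sites are *$*$-adjacent* if they are at distance $1$.

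**Lemma 6.1.** *Let $\mathcal O_t\subset\mathbb Z^2$, $t\ge0$, be random sets. Call $(z,t)$ irregular if $z\notin\mathcal O_t$, and suppose that any $j$ given pairs are all irregular with probability at most $\varepsilon_0^j$. Let $\mathcal A_0=\mathbb Z^2$. Let $\mathcal I_t$ be the union of the infinite nearest neighbor components of $\mathcal A_t\cap\mathcal O_t$, and let $\mathcal A_{t+1}=\mathcal I_t+\Lambda_1$. Call the $*$-components of $\mathbb Z^2\setminus\mathcal I_t$ holes. If $\varepsilon_0$ is small, then for all $t,n\ge0$ and all $z$,*

$$\mathbb P(z\text{ lies in a hole of diameter at least }n\text{ at time }t)\le C(C\varepsilon_0)^{\max(1,n/4)}.$$

*Proof.* Let $X_t$ be the complement of $\mathcal A_t\cap\mathcal O_t$. We prove by induction on $t$ that, for each $u$ and each coordinate direction,

$$\mathbb P(u\in X_t,\text{ and its }*\text{-cluster extends at least }n\text{ from }u\text{ in that direction})\le\sum_{j\ge\max(1,n/2)}(C\varepsilon_0)^j,\tag{6.1}$$

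where $C$ is an absolute constant.

Let us first see what (6.1) implies at time $t$. The *filling* of a finite $*$-cluster of $X_t$ is its union with the finite components of its complement. By planar duality, $\mathbb Z^2\setminus\mathcal I_t$ is the union of the fillings. Two fillings are either nested, or disjoint and not $*$-adjacent. A cluster of diameter $d$ whose filling contains $z$ meets the horizontal line through $z$ within distance $d$ of $z$. From there it extends at least $d/2$ in some direction. Summing (6.1), we see that each site lies in finitely many fillings, that the holes are the maximal fillings, and that the stated bound holds. In particular, the endpoints of all maximal horizontal segments of a hole lie in one $*$-cluster of $X_t$.

Now suppose (6.1) is known before time $t$. Call $x\in X_t$ *inherited* if $x\in\mathcal O_t$. In that case $t\ge1$, and $x+\Lambda_1$ lies in a hole at time $t-1$. Let $x^-$ and $x^+$ be the left and right endpoints of the maximal horizontal segment of that hole through $x$. They differ from $x$, and we call them its *parents*. The parents of $x$, and of any inherited site $*$-adjacent to $x$, lie in one $*$-cluster of $X_{t-1}$.

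Let $\Gamma_t$ be the graph on $\bigcup_{t'\le t}X_{t'}\times\{t'\}$ that joins $*$-adjacent sites at equal times, and joins inherited sites to their parents. We claim that if $(u,t)$ and $(v,t)$ lie in one component of $\Gamma_t$, then there is a space-time walk from the first to the second with these properties:

- it consists of unit steps to the left, unit steps in time, and further steps between $*$-adjacent sites, which we call *free*;
- it visits $j\ge1$ specified distinct irregular points of that component, and has at most $2j$ free steps;
- it has at least as many left steps as time steps.

The claim is also proved by induction on $t$. Contract each component of $\Gamma_{t-1}$, together with its children at time $t$, to one node. The remaining nodes are the irregular points at time $t$. No two contracted nodes are adjacent. Take a self-avoiding path from the node of $u$ to the node of $v$. Its edges will be free steps. Each has an irregular endpoint, and each irregular point is used by at most two edges.

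Suppose the path enters a contracted node at an inherited site $x$ and leaves it at $y$. We join these as follows: step back in time, move left to $x^-$, follow the walk from $x^-$ to $y^+$ given by the induction, move left to $y$, and step forward in time. Different nodes supply different irregular points, so the claim follows.

If $v$ is at least $n\ge0$ units to the right of $u$, the free steps must compensate for the left steps. So there are at most $2j-n$ left steps. Hence $j\ge n/2$ and the walk has length at most $6j$. There are at most $C^j$ choices of such a walk from $(u,t)$ with $j$ specified points. This proves (6.1) in one direction, and the others are symmetric. □

From now on constants may depend on $a,a',b,g,s$. By (H3), together with Lemma 3.1 or (2.5), we have $\Delta\asymp\rho\vartheta(h)$ if $\rho>0$, and $\Delta\asymp\vartheta(\delta)$ if $\rho=0$. In both cases (2.1) gives

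$$\delta^{1-c}\le\Delta\le\delta^c,\qquad k\asymp\ell,\qquad e^{-J/2}\Delta\le\vartheta(s\delta)\le\vartheta(2hJ)\le e^{J/2}\Delta,\tag{6.2}$$

$$q_y\big(2\delta+\min(Z_n,hJ)\big)\le\ell^{1/5}\Delta.\tag{6.3}$$

The steps of the random walk with kernel $K$ are bounded by $L$ and have covariance $\sigma^2\mathrm{Id}$, with $\sigma\asymp L$. So the central limit theorem and the Berry–Esseen bound hold uniformly in $L$ and $\mathcal N$.

Put

$$\gamma=e^J\Delta,\qquad B=k^2L,\qquad\tau=k^3.$$

Let $\chi_n(y)$ be the indicator that $y$ is connected to $y+\partial\Lambda_R$ in $\zeta_n$. Let $\kappa_n=\zeta_n-\eta_n$ be the indicator of the killed sites, so that $\kappa_n\le\chi_n$. We write $q(z)$ for the function $y\mapsto q_y(z)$.

A block $(z,t)\in\mathbb Z^2\times\{0,1,\ldots\}$ is *regular* if the conditions below hold in the region $(zB+\Lambda_{10B})\times[(t-1)\tau,(t+2)\tau]$. When discussing one block, we translate $zB$ to the origin.

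- (R1) For $n\ge0$, $|K(\zeta_n-v_n)|\le\delta^2$ and $|K(\chi_n-q(v_n-p_c))|\le\delta^2$.
- (R2) In $\{U_n\le p_c+s\delta\}$, every rectangle with sides $\lfloor R/10\rfloor$ and $2\lfloor R/10\rfloor$ has a long crossing. In $\{U_n\le p_c-s\delta/2\}$, no path has diameter $R$ or more.
- (R3) No translate of $\Lambda_L$ contains more than $J/10$ marks at one time. Every mark $(x,n)$ has $|U_{n-1}(x)-p_c|>\sqrt\gamma$. Within $J+1$ consecutive times, there is no sequence of $k$ distinct marks with successive distances at most $3JL$.
- (R4) For $k/2\le j\le k$, $w\in\{a-s,a'-s,b+s,1+s\}$, and every multiple $r\le10B$ of $L$,
$$\Big|K^j\Big(\mathbf 1_{\Lambda_r}\big[q(w\delta+\min(Z_n,hJ))-F(w)\big]\Big)\Big|\le\Delta/J.$$

**Lemma 6.2.** *Any $j$ given blocks are all irregular with probability at most $\varepsilon_0^j$, where $\varepsilon_0=o(1)$.*

*Proof.* For fixed $\delta$, the probability that (R2) fails tends to $0$ as $L\to\infty$. The probability that (R3) fails is at most

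$$k^C\big[(C\rho)^{J/10}+\sqrt\gamma+(C\rho J^3)^{k-1}\big]=o(1).$$

For (R4), fix $x,n,j,w,r$. Divide the plane into cells of side $3JL$, colored periodically with four colors. Cells of one color make independent centered contributions to the sum. By Berry–Esseen, each cell has $K^j(x,\cdot)$-mass at most $CJ/\sqrt k$. By (6.3) and Hoeffding's inequality, the sum exceeds $\Delta/(2J)$ in absolute value with probability at most

$$8\exp\big(-c\sqrt k\,\ell^{-2/5}J^{-3}\big).$$

This is smaller than any power of $1/k$. So we can take a union over $n,j,w,r$, and over $x$ in a grid of mesh $\lfloor L/\ell\rfloor$.

To pass to all $x$, note that at least $49/50$ of the mass of $K$ is uniform on $\Lambda_L\setminus\Lambda_{L/10}$. Therefore

$$\|K^j(x,\cdot)-K^j(x',\cdot)\|_1\le C|x-x'|/L+2\cdot50^{-j}.$$

By (6.3), moving $x$ to the grid changes the sum by $o(\Delta/J)$. So (R4) fails with probability $o(1)$.

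For (R1), condition on all $Y_m$ with $m\le n$ and all $U_m$ with $m<n$. This determines $v_n$. The variables $\zeta_n(y)$ and $\chi_n(y)$ then have means $v_n(y)$ and $q_y(v_n-p_c)$, and dependence range $2R$. Apply Hoeffding's inequality on each residue class modulo $2R+1$. A violation at a given $(x,n)$ has conditional probability at most $CR^2e^{-c\delta^4L}$. Violations at the same time, at sites more than $4L$ apart, are conditionally independent.

Among any $j$ blocks we can select $cj$ whose indices are at distance at least $100$ from each other. Conditions (R2)–(R4) are independent for these blocks. By successive conditioning, any $i$ of them all violate (R1) with probability at most $(k^CL^3e^{-c\delta^4L})^i$. If all the selected blocks are irregular, then at least half violate (R1), or at least half violate one of (R2)–(R4). A union bound finishes the proof. □

The next three lemmas are deterministic statements about a regular block $(0,t)$. We begin with two rough bounds. By (R3), $S_n,S_n'\le hJ/10$, and so $Z_n\le hJ$, away from the edge of the region. By concavity,

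$$v_n\le p^*+\lambda(K\eta_{n-1}-p^*)+hJ/10.$$

Also $K\eta_n\le Kv_n+\delta^2$. Iterate these inequalities for $k^2$ steps, or back to time $0$, where we will have $p<p^*$. We obtain

$$v_n\le p^*+hJ\quad\text{and}\quad K\eta_n\le p^*+hJ\qquad\text{on }\Lambda_{8B},\quad t\tau\le n\le(t+2)\tau.\tag{6.4}$$

It follows from (R1) and (6.2) that $K\kappa_n\le\vartheta(2hJ)+2\delta^2=o(\gamma)$ on $\Lambda_{7B}$. Therefore

$$K\eta_n\ge Kf(K\eta_{n-1})-\gamma/10\qquad\text{on }\Lambda_{7B},\quad t\tau<n\le(t+2)\tau.\tag{6.5}$$

Call a set *settled* at time $n$ if $K\eta_n\ge p^*-\gamma$ on it.

**Lemma 6.3.** *If $\Lambda_{3B}$ is settled at time $t\tau$, then for $0\le m\le2\tau$ the square of radius $\min\{5B,\,3B-CkL+cmL\}$ is settled at time $t\tau+m$.*

*Proof.* Near $p^*$ we have $f(p^*-d)\ge p^*-0.8d$. So by (6.5), a settled square loses at most $L$ in radius per step. This covers $m\le Ck$.

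Choose a constant $m_0$ so that $(5/4)^{m_0}\ge10$ and the $m_0$-step walk lies in $[L,\infty)^2$ with probability at least $1/5$. Choose a constant $u_0>0$ so that $f(u)\ge5u/4$ for $u\le(5/4)^{m_0}u_0$. Suppose that $K\eta\ge u_0$ on $\Lambda_r$, where $B\le r\le6B$. By (6.5) and symmetry, $m_0$ steps later we have $K\eta\ge2u_0-C\gamma\ge u_0$ on $\Lambda_{r+L}$. So the region where $K\eta\ge u_0$ expands at speed $cL$.

Finally, the iterates of $u\mapsto f(u)-\gamma/10$ started from $u_0$ exceed $p^*-\gamma$ after $C\ell$ steps. This costs at most $CkL$ in radius. □

For $n$ a multiple of $k$, define

$$W_n=1-\Delta^{-1}K^k(p^*-\eta_n).$$

This is the spatial version of the variable $w$ in (1.1), and it predicts the density at time $n+k$. By (6.4), $W_n\le1+o(1)$ on $\Lambda_{7B}$.

**Lemma 6.4.** *Let $n\in[t\tau,(t+1)\tau]$ be a multiple of $k$, and suppose that $x+\Lambda_{kL}\subset\Lambda_{5B}$ is settled at time $n$. Then for $1\le j\le k$, at the site $x$,*

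$$v_{n+j}=p^*-\lambda^jK^j(p^*-\eta_n)+Z_{n+j}+O(\delta^c\Delta\lambda^j)+o(\delta).\tag{6.6}$$

*In particular, $v_{n+k}=p_c+\delta W_n+Z_{n+k}+o(\delta)$. Also, $|p^*-K\eta_{n+k-1}|$ and $|p^*-v_{n+k}|$ are at most $Ce^J\delta$.*

*Proof.* Put $D_j=p^*-K\eta_{n+j}$ and $y_j=p^*-v_{n+j}$. Then

$$y_j=(1-p^*)\big(e^{\beta_0D_{j-1}-S'_{n+j}}-1\big)=\lambda D_{j-1}-(1-p^*)S'_{n+j}+O(D_{j-1}^2+h^2J^2).$$

For $1\le j<k$ nothing is killed, so $D_j=Ky_j+O(\delta^2)$.

Let $d_j$ be the maximum of $|D_j|$ on $x+\Lambda_{(k-j)L}$. We have $d_0\le\gamma$ and

$$d_j\le\lambda d_{j-1}+Cd_{j-1}^2+2hJ.$$

Since $k\gamma=o(1)$ and $hJ=o(\gamma\lambda^k)$, induction gives $d_j\le2\gamma\lambda^j$ for $j<k$. Hence $|y_j|\le C\gamma\lambda^j$. As $\gamma\lambda^k=e^J\delta$, this proves the last assertion. It also shows, by (R3), that $S'_{n+j}=S_{n+j}$ at the relevant sites when $j\ge2$.

Solving the linear recursion now gives

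$$y_j=\lambda^jK^j(p^*-\eta_n)-(1-p^*)\sum_{i=0}^{j-1}\lambda^iK^iS'_{n+j-i}+O(\gamma^2\lambda^j).$$

The middle term differs from $-Z_{n+j}$ by at most $ChJ(\lambda^j+\lambda^J)$. By (6.2), $\gamma^2+hJ\le\delta^c\Delta$. Finally, $hJ\lambda^J=o(\delta)$. □

**Lemma 6.5.** *Let $n\in[t\tau,(t+1)\tau)$ be a multiple of $k$. Let $B\le r\le\bar r\le4B$, and suppose that $\Lambda_{\bar r+3kL}$ is settled at time $n$. Put $G_j=K^j\mathbf 1_{\Lambda_{r-4L}}$.*

(i) *If $W_n\le b$ on $\Lambda_r$, then on $\Lambda_{\bar r}$*

$$W_{n+k}\ge1-G_k\Theta(b+s)-(1-G_k)\Theta(1+s)-o(1).$$

(ii) *Let $w\in\{a,a'\}$. Suppose that $W_n\ge w$ on $\Lambda_r$ and that $\kappa_{n+k}=\chi_{n+k}$ on $\Lambda_{r-L}$. Then $K(p^*-\eta_{n+k})\ge e^{-J}\Delta$ on $\Lambda_{r-2L}$. Moreover, for $k/2\le j\le k$, on $\Lambda_{\bar r}$*

$$K^j(p^*-\eta_{n+k})\ge\Delta\big(G_j\Theta(w-s)-o(1)\big).$$

*Proof.* We omit the time index $n+k$. Write $p^*-\eta=(p^*-v)+(v-\zeta)+\kappa$. By Lemma 6.4 and (R1),

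$$K^j(p^*-\eta)=K^j\kappa+O(e^J\delta)\qquad\text{on }\Lambda_{\bar r},\quad1\le j\le k.\tag{6.7}$$

The error is $o(e^{-J}\Delta)$. Let $Q$ be a centered square whose radius is a multiple of $L$ in $[r-4L,r-3L]$.

For (i), Lemma 6.4 gives $v-p_c\le(b+s)\delta+Z$ on $\Lambda_r$, and $v-p_c\le(1+s)\delta+Z$ on $\Lambda_{\bar r+2kL}$. By (R1), $K^k\kappa\le K^kq(v-p_c)+\delta^2$. Apply (R4) on $Q$ and on $\Lambda_{10B}\setminus Q$, and use (6.7). Since $\Theta$ is increasing, we may replace $K^k\mathbf 1_Q$ by the smaller function $G_k$.

For (ii), Lemma 6.4 gives $v-p_c\ge(w-s)\delta+Z\ge s\delta$ on $\Lambda_r$. So on $\Lambda_{r-2L}$,

$$K\kappa=K\chi\ge Kq\big((w-s)\delta+Z\big)-\delta^2\ge\vartheta(s\delta)-\delta^2.$$

With (6.2) and (6.7), this proves the first assertion. It also gives

$$K^j\kappa\ge K^j\big(\mathbf 1_Q\,q((w-s)\delta+Z)\big)-\delta^2.$$

The second assertion follows from (R4) and (6.7). □

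Call $(z,t)$ *good* if, at time $t\tau$, the square $zB+\Lambda_{3B}$ is settled and $a'\le W_{t\tau}\le b$ on $zB+\Lambda_{2B}$. We start the process with density

$$p=p^*-(1-w_0)\Delta,\qquad w_0\in(a'+s/3,\ a'+s/2).$$

Conditions (H2) and (H3) imply $a'+s\le b-s$ and $1-w_0\ge\lambda+s$. So by (R1), every regular block with $t=0$ is good. Define $\mathcal A_t$ and $\mathcal I_t$ as in Lemma 6.1, with $\mathcal O_t$ the set of $z$ for which $(z,t)$ is regular.

**Lemma 6.6.** *For every $z\in\mathcal I_t$, the block $(z,t)$ is good. Moreover, for every multiple $n$ of $k$ in $[t\tau,(t+1)\tau)$,*

$$W_n\ge a'\quad\text{and}\quad\kappa_{n+k}=\chi_{n+k}\qquad\text{on }zB+\Lambda_{3B/2}.\tag{6.8}$$

*Proof.* Assume that all blocks of $\mathcal I_t$ are good. We prove (6.8), and show that all blocks of $\mathcal A_{t+1}$ are good.

Choose $x_+>x_->0$ so that a standard normal variable exceeds them with probabilities $3g/2$ and $2g$, respectively. Put $d_\pm=x_\pm\sigma\sqrt k$. By the central limit theorem, for $r\ge B/2$,

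$$K^k\mathbf 1_{\Lambda_r}\ge g^2\ \text{ on }\Lambda_{r+d_+},\qquad K^k\mathbf 1_{\Lambda_r}\ge1-10g\ \text{ on }\Lambda_{r-d_-}.\tag{6.9}$$

Define $r_0=r'_0=2B$ and

$$r_{i+1}=\min\{4B,\ r_i'+d_+-4L\},\qquad r'_{i+1}=r_i-d_--4L.$$

Since $d_+-d_-\ge c\sqrt kL$, the radius $r_i$ gains at least $c\sqrt kL$ every two steps until it reaches $4B$. Thus $r_i$ and $r_i'$ lie between $2B-kL$ and $\min\{4B,\,2B+Ci\sqrt kL\}$, and both exceed $7B/2$ for $i\ge k^2-1$. By Lemma 6.3, the squares needed below to apply Lemma 6.5 are settled.

We claim that for $n=t\tau+ik$ with $0\le i\le k^2$, and all $z\in\mathcal I_t$,

$$W_n\ge a\ \text{ on }zB+\Lambda_{r_i},\qquad W_n\le b\ \text{ on }zB+\Lambda_{r_i'}.$$

This holds for $i=0$. Suppose it holds for some $i<k^2$. By Lemma 6.4, $\zeta_{n+k}$ contains $\{U_{n+k}\le p_c+s\delta\}$ on all the squares $zB+\Lambda_{r_i}$. The squares of neighboring blocks overlap. So along each component of $\mathcal I_t$, the crossings in (R2) join into an infinite cluster. For each $y\in zB+\Lambda_{r_i-L}$, this cluster contains a circuit around $y$ inside $y+\Lambda_R$. Hence $\kappa_{n+k}=\chi_{n+k}$ on $zB+\Lambda_{r_i-L}$.

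Now Lemma 6.5(ii), (6.9) and (H2) give the upper bound for $i+1$. Lemma 6.5(i), (6.9) and (H1) give the lower bound. This proves the claim.

On $zB+\Lambda_{r_i'-2kL}$ we have $G_k=1$ in Lemma 6.5(i), so (H3) improves the lower bound there to $W_{n+k}\ge a'$. Together with the goodness of $(z,t)$, this proves (6.8). At time $(t+1)\tau$ we have $a'\le W\le b$ on $zB+\Lambda_{3B}$, and $zB+\Lambda_{5B}$ is settled. So every $(z',t+1)$ with $z'\in z+\Lambda_1$ is good. □

*Proof of Proposition 2.2.* Let $z\in\mathcal I_t$, and let $n\in(t\tau,(t+1)\tau]$ be a multiple of $k$. By (6.8), Lemma 6.5(ii) and (H3), on $zB+\Lambda_B$ we have

$$K^j(p^*-\eta_n)\ge\begin{cases}e^{-J}\Delta,&1\le j<k/2,\\(\lambda+s/2)\Delta,&k/2\le j<k.\end{cases}\tag{6.10}$$

By the choice of $p$, this also holds for $t=n=0$. Insert (6.10) into (6.6). For $j<k/2$, the quantity $\lambda^je^{-J}\Delta$ is much larger than $\delta$. For all $j<k$, we have $\lambda^j\Delta\ge\delta/\lambda$. It follows that

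$$v_{n+j}\le p_c-s\delta/2+Z_{n+j}\qquad\text{on }zB+\Lambda_B,\quad1\le j<k.$$

Suppose that $\zeta_{n+j}$ had a path of diameter at least $B/4$ in this square. By (R2), each subpath of diameter $R$ would contain a site where $Z_{n+j}>0$. Such a site is within $(J+1)L$ of a mark from the last $J+1$ times. These marks would contain a sequence of at least $B/(24JL)>k$ distinct marks with successive distances at most $3JL$. This contradicts (R3).

Call $zB+\Lambda_{B/2}$ the *core* of $z$. The cores cover the plane. We have shown that for each time $n\ge1$ there is a $t$ with the following property. If a cluster of $\zeta_n$ has diameter larger than $B$ and meets the core of a block of $\mathcal I_t$, then $k$ divides $n$ and the cluster is infinite. Any other cluster of diameter larger than $B$ is therefore confined to the cores of a single hole. By Lemmas 6.1 and 6.2, there is a function $e(r)$, tending to $0$ as $r\to\infty$, such that for all $x$ and all $n\ge1$,

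$$
\begin{aligned}
\mathbb P(x\leftrightarrow x+\partial\Lambda_r\text{ in }\zeta_n)&\le e(r)&&\text{if }k\nmid n,\\
\mathbb P(x\leftrightarrow x+\partial\Lambda_r\text{ in }\zeta_n,\ \eta_n(x)=1)&\le e(r)&&\text{if }k\mid n,\\
\mathbb P(\zeta_n=\eta_n\text{ on }x+\Lambda_r)&\le e(r)&&\text{if }k\mid n.
\end{aligned}\tag{6.11}
$$

The last line holds because, at these times, every core of a block of $\mathcal I_t$ contains killed sites. The first line shows that the scheduled process is almost surely the true process. Together with the last line, it proves (a).

For (b), suppose that $x$ is in the core of a block of $\mathcal I_t$, and that $n\in(t\tau,(t+1)\tau]$ is a multiple of $k$. By (6.10) and Lemma 6.4,

$$K\eta_n(x)\le p^*-e^{-J}\Delta<p^*-Ce^J\delta\le K\eta_{n-1}(x).$$

By Lemmas 6.1 and 6.2, $x$ lies in such a core with probability $1-o(1)$. This proves (b).

For (c), the usual compactness argument needs an extra step, because removing infinite clusters is not a continuous operation. Average the laws of the shifted trajectories $(\eta_{mk},\zeta_{mk+1},\eta_{mk+1},\ldots)$ over $0\le m<m'$, and take any weak limit point as $m'\to\infty$. The limit is invariant under the time shift by $k$. Its growth steps have the correct conditional law, because growth is local.

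The events in (6.11) are local, so those bounds hold in the limit. Two further local properties also pass to the limit: $\eta_n\le\zeta_n$, and an occupied site not connected to distance $r$ survives. Letting $r\to\infty$, we see that in the limit $\eta_n$ is exactly $\zeta_n$ with its infinite clusters removed, and that epidemics occur exactly at the multiples of $k$. So the limit is a version of the process. The average of its laws at times $0,\ldots,k-1$ is therefore stationary and has the property stated in (c). Every limit point of the Cesàro averages arises in this way. □
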